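# Inferring causation from correlations when most variables are hidden

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a fully observed linear Markov process, time correlations determine the response functions and hence the causal links. We show that in a nonlinear Langevin system the response of an observable $Y$ to a kick on a variable $x$ can be obtained exactly from the time series of $x$ and $Y$ alone. The hidden variables may be arbitrarily many, obey unknown nonlinear equations, and act as common causes or feedback loops. We require that $x$ carries its own white noise, couples to the rest through finitely many functions, and has a generic self-force. For an anharmonic trap the result is a closed formula in two- and four-point correlations. For linear couplings the condition is sharp: the data determine the response if and only if the self-force is nonlinear.

## I. Introduction

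In physics, one variable is said to cause another if acting on the first changes the later behavior of the second. Often no such action is possible, and the effect must be deduced from spontaneous fluctuations. Baldovin, Cecconi and Vulpiani [1] proposed to do this through response theory. In a linear Markov process the response matrix follows from the correlation matrix,

$$R_t=C_tC_0^{-1}.\tag{1}$$

They found Eq. (1) to be a useful approximation for weak nonlinearity. They also found that it fails when a variable is hidden, even after delay embedding, and concluded that all relevant variables must be recorded.

The restriction to linear dynamics has since been relaxed by estimating the score of the invariant density [2,3], by enlarging the set of observables [4], and by learning the dynamics [5]. To be exact, these methods still need the full state. Counterexamples support the pessimism about hidden variables. Lucente *et al.* [6] gave linear systems with equal observed statistics and different responses. Falasca [7] recently gave two nonlinear systems with the same observed law and opposite variance responses.

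The positive results known to us restrict the hidden part of the system. Some assume that its equations, or their functional form, are known [8,9], or treat it as a correlated noise [10]. Geiger *et al.* [11] identify linear autoregressions with non-Gaussian noise when the hidden components do not outnumber the observed ones. For spiking neurons, Nykamp [12] separates direct links from hidden common input in a weak-coupling expansion, and Wakhloo and Mizera [13] obtain monosynaptic links from high-frequency correlations in asynchronous networks. The idea that nonlinearity can help causal inference is known from static additive-noise models [14].

A simple picture suggests that more is possible. Consider a particle with self-force $b(x)$, attached by springs to an unseen environment that exerts a force $I$. The Onsager–Machlup action of a path contains the cross term $b(x)I$, and every other term involving the environment is at most quadratic in $x$. If $b$ is cubic, the skewness of short excursions of the particle therefore depends on the environment only through $I$. It can serve as a gauge of the hidden force.

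Here we turn this picture into an exact fluctuation-response relation. It gives the whole response curve, including the influence carried through hidden variables, from two time series. It needs no weak coupling, detailed balance, separation of time scales, or model of the hidden dynamics.

Section II defines the setting. Section III gives the relation, two explicit cases and a convergence rate. Section IV shows when inference is impossible, and Section V concludes. Proofs are in the Appendices.

## II. Response in a partially observed system

Let $X=(x,z)\in\mathbb R\times\mathbb R^n$ evolve according to

$$
\begin{aligned}
dx&=f(x,z)\,dt+\sqrt{2D}\,dW,\qquad f=b(x)+u(x,z),\\
dz&=G(x,z)\,dt+\Sigma\,dB .
\end{aligned}\tag{2}
$$

Here $W$ and $B$ are independent Wiener processes, $D>0$, and $\Sigma$ is a constant matrix, possibly degenerate or zero. We record $x_t$ and one observable $Y_t=Y(X_t)$ in a stationary state, whose averages are written $\langle\cdot\rangle$. The constant $D$ can be read from the quadratic variation of $x$.

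Write $F=(f,G)$ for the drift, $L$ for the generator, and $P_tv(X)=\mathbb E_X[v(X_t)]$. Let $\mathcal P$ be the set of smooth functions that grow at most polynomially, together with all their derivatives. We assume throughout:

**(R)** $F,Y\in\mathcal P$, the process does not explode, and the stationary state has all moments. Moreover $P_t$ maps $\mathcal P$ into itself, with bounds uniform on bounded time intervals.

Non-explosion and the property of $P_t$ follow from a standard condition (Appendix A):

**(L)** For some scalar product and some constant $K$, the Jacobian of the drift obeys $(\xi,\nabla F\,\xi)\le K(\xi,\xi)$ everywhere.

Following Ref. [1], we measure causation by the mean effect of a small kick on $x_0$ at fixed $z_0$, and by its time integral:

$$R(t)=\langle\partial_xP_tY\rangle,\qquad \mathcal D=\int_0^\infty R(t)\,dt.\tag{3}$$

A known identity [15,16], recalled in Appendix A, states that

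$$2D\,R(t)=-\frac{d}{dt}\langle x_0Y_t\rangle-\langle f_0Y_t\rangle,\qquad f_0=f(X_0).\tag{4}$$

The difficulty is the last term, since $f$ depends on the hidden variables.

Section IV shows that some assumption on the coupling is unavoidable. Ours is that $x$ enters the interaction through finitely many functions:

$$u=\sum_{i=1}^q\psi_i(x)I_i(z),\qquad G=\sum_{j=0}^p\varphi_j(x)G_j(z),\qquad\varphi_0=1.\tag{5}$$

The functions $b,\psi_i,\varphi_j$ are real-analytic and belong to $\mathcal P$, and the $\psi_i$ are linearly independent. Only the lists $\{\psi_i\}$ and $\{\varphi_j\}$ are taken as known, and they may include functions that do not actually occur. The quantities $n$, $b$, $I_i$, $G_j$ and $\Sigma$ are unknown.

With $\Psi_i(x)=\int_0^x\psi_i$, define the finite-dimensional space

$$\mathcal N=\operatorname{span}\{\varphi_j,\ \varphi_j\Psi_i,\ \Psi_i\Psi_l,\ \psi_i\psi_l,\ \psi_i'\}.\tag{6}$$

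Our nonlinearity condition is:

**(N)** $b\psi\notin\mathcal N$ for every nonzero $\psi\in\operatorname{span}\{\psi_i\}$.

It excludes only a finite-parameter family of self-forces. For an additive input, $u=I(z)$, it says that $b$ is not a linear combination of $x^2$, $\varphi_j$ and $x\varphi_j$.

## III. Nonlinear systems with hidden variables

### A. What short excursions measure

Consider the deviation of the path from its chord over a short window, and the associated Hermite polynomials:

$$\Delta_\tau=x_\tau-\frac{x_0+x_{2\tau}}2,\qquad \sum_{m\ge0}\frac{\lambda^m}{m!}h_m=e^{\lambda\Delta_\tau-D\tau\lambda^2/2}.$$

For instance, $h_3=\Delta_\tau^3-3D\tau\Delta_\tau$. We use the rescaled statistics

$$S_m^\tau=\frac{m+1}{2\tau(D\tau)^m}\,h_m .\tag{7}$$

Let $V=[L,x]=2D\partial_x+f$, and define the differential operators

$$H_m=(2D)^{-m}\operatorname{ad}_V^mL,\qquad \operatorname{ad}_VL=[V,L].\tag{8}$$

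**Lemma.** *Let $m,\nu\ge1$ and $v\in\mathcal P$. There are functions $v_j\in\mathcal P$ such that*

$$\mathbb E_X\big[S_m^\tau\,v(X_{2\tau})\big]=H_mv+\sum_{j=1}^{\nu-1}\tau^jv_j+O(\tau^\nu).$$

*For $\tau\le1$ the remainder is bounded by $\tau^\nu$ times a polynomial in $X$. In particular, for every $g(x)\in\mathcal P$,*

$$\lim_{\tau\to0}\langle g(x_0)\,S_m^\tau\,Y_{t+2\tau}\rangle=\langle g\,H_mP_tY\rangle.\tag{9}$$

The proof is in Appendix B. Although $H_m$ acts on the hidden variables, the left side of Eq. (9) contains only recorded quantities.

### B. An exact response formula

We now combine the $H_m$ so that the hidden dynamics cancels. Let $n_1,\dots,n_N$ be a basis of $\mathcal N$, and let $\mathcal Wh$ be the Wronskian of $n_1,\dots,n_N,h$. For $k=0,\dots,q-1$, set

$$\partial_x^k\circ\mathcal W=\sum_{m\ge1}c_{km}(x)\,\partial_x^m,\qquad J_k=\sum_{m\ge1}c_{km}(x)H_m.\tag{10}$$

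There is no term with $m=0$ because $1\in\mathcal N$. Appendix C shows that $J_k$ is multiplication by the function

$$J_k=-\frac1{2D}\sum_i\big[\mathcal W(b\psi_i)\big]^{(k)}I_i(z)-(\mathcal W\sigma)^{(k)},\qquad\sigma=\frac{b^2}{4D}+\frac{b'}2.\tag{11}$$

By Eq. (9), correlations of $J=(J_0,\dots,J_{q-1})$ can be measured as if $J$ had been recorded. The force can then be regressed on $J$.

**Theorem 1.** *Assume (R), Eq. (5) and (N). Then for all $t\ge0$*

$$2D\,R(t)=-\frac{d}{dt}\langle x_0Y_t\rangle-\Big\langle\,\overline{f_0}\;\overline{Y_t}+C_{fJ}\,C_{JJ}^{+}\,C_{JY}(t)\Big\rangle.\tag{12}$$

*Bars denote means conditioned on $x_0$. The $C$'s are covariances of $f_0$, $J(X_0)$ and $Y_t$ conditioned on $x_0$, and $C_{JJ}^+$ is the pseudoinverse. All these conditional moments are determined by correlation functions of $x$ and $Y$, through Eqs. (C4)–(C6). The prescription depends only on the lists $\{\psi_i\}$ and $\{\varphi_j\}$.*

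The only conditioning is on the scalar $x_0$, whatever the size of the system. If $x$ and $Y$ are correlated only through hidden common causes, the right side of Eq. (12) vanishes.

For a sufficiently steep self-force, even the functions $\varphi_j$ need not be known.

**Corollary 1.** *Consider all systems obeying (R) and Eq. (5) in which the input is additive, the $\varphi_j$ grow at most linearly, and $b(x)/x^2$ is unbounded at infinity. Two such systems with the same law of $(x,Y)$ have the same response.*

Indeed, merge their two lists $\{\varphi_j\}$. Every element of the resulting $\mathcal N$ is $O(x^2)$ at infinity. Both systems therefore satisfy (N), and the same formula (12) applies to both.

### C. Anharmonic traps

We call the coupling *linear* when

$$u=I(z),\qquad G=G_0(z)+xG_1(z).\tag{13}$$

The dependence on $z$ remains arbitrary. Here $\mathcal N$ consists of the polynomials of degree at most two, and $J$ is proportional to $H_3$.

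For $b=-\alpha x-\beta x^3$ with $\beta>0$, no regression is needed. Appendix D gives

$$
\boxed{\;
\begin{aligned}
2D\,R(t)={}&-\frac{d}{dt}\langle x_0Y_t\rangle-3\big\langle(\alpha x_0+3\beta x_0^3)\,Y_t\big\rangle\\
&-\frac{2}{3\beta D^2}\lim_{\tau\to0}\frac{\big\langle(\Delta_\tau^3-3D\tau\Delta_\tau)\,Y_{t+2\tau}\big\rangle}{\tau^4}.
\end{aligned}\;}\tag{14}
$$

The two coefficients are fixed by the record of $x$:

$$\lim_{\tau\to0}\langle S_6^\tau\rangle=-\frac{180\beta^2}{D},\qquad\lim_{\tau\to0}\langle S_4^\tau\rangle=-\frac{12\alpha\beta+90\beta^2\langle x^2\rangle}{D}.\tag{15}$$

The nonlinear example of Refs. [1,5] is of this kind. It is a chain with springs of stiffness $k$ and on-site potential $(1-r)x^2+rx^4$, so an end particle has $\alpha=2(1-r)+k$ and $\beta=4r$. Equation (1) is approximate for this chain and uses every particle. Equation (14) is exact for every $r>0$, uses two particles, and holds for a chain of any length.

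As a check on the coefficients, take an isolated particle with $\alpha>0$ and $Y=x$, and let $\beta\to0$. The quartic term of the action is $\alpha\beta x^4/2D$. To leading order, $\langle x_s\Delta_\tau\rangle$ is a tent of height $D\tau$ on $[0,2\tau]$. First-order perturbation theory then gives $-6\alpha\beta D^2\langle x_0x_t\rangle$ for the limit in Eq. (14). The three terms add up to $(\alpha-3\alpha+4\alpha)\langle x_0x_t\rangle$, which yields the correct $R=e^{-\alpha t}$.

### D. Networks with saturating outputs

The nonlinearity may instead lie in the signal that $x$ sends out. Suppose that

$$f=-\gamma x+I(z),\qquad G=G_0(z)+\tanh(x)\,G_1(z),$$

with known leak rate $\gamma$. Condition (N) fails, but the Lemma still applies. Appendix D gives

$$\dot R+\gamma R=\lim_{\tau\to0}\Big\langle\Big[\frac{3\tanh^2x_0-1}{2}\,S_3^\tau+\frac{3\tanh x_0}{8}\,S_4^\tau\Big]Y_{t+2\tau}\Big\rangle.\tag{16}$$

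If $Y$ depends only on $z$, then $R(0)=0$ and Eq. (16) determines the whole response.

An example is the rate network

$$dx^{(i)}=\Big(-\gamma x^{(i)}+\sum_{l\ne i}A_{il}\tanh x^{(l)}\Big)dt+\sqrt{2D}\,dW^{(i)}.$$

For $x=x^{(j)}$ and $Y=x^{(i)}$ with $i\neq j$, the right side of Eq. (16) at $t=0$ equals $A_{ij}\langle1-\tanh^2x\rangle$. Each directed weight is thus determined by the two units it connects, for any network size and coupling strength.

### E. Records of finite length

**Proposition.** *Suppose that $\|P_tv-\langle v\rangle\|\le K'e^{-t/t_c}\|v\|$ in the stationary $L^2$ norm. For every $\nu\ge1$, the quantity (9) can be estimated from one record of length $T$ with root-mean-square error $O(T^{-\nu/(2\nu+m+2)})$.*

The estimator, given in Appendix E, is a combination of time averages. For known $\alpha$ and $\beta$, it evaluates Eq. (14) with error $O(T^{-\nu/(2\nu+5)})$. The exponent is independent of $n$ and can be made arbitrarily close to $1/2$. The prefactor depends on $\nu$ and on the system, and it contains a factor $1/\beta$.

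## IV. When inference is impossible

### A. Systems with identical records

Let $d\Omega=(\sqrt{2D}\,dW,\Sigma\,dB)$, with covariance $\Gamma\,dt$. Choose a vector $\ell=(\ell_x,\ell_z)$ and a rate $a>0$ with $\ell\cdot\Gamma\ell\le2a$. Add one hidden variable $w$, driven by an independent Wiener process $B'$, and define the *twin* system

$$
\begin{aligned}
dX&=[F(X)+\Gamma\ell\,y]\,dt+d\Omega,\qquad y=w-\ell\cdot X,\\
dw&=[\ell\cdot F(X)+(\ell\cdot\Gamma\ell-a)\,y]\,dt+\sqrt{2a-\ell\cdot\Gamma\ell}\;dB'.
\end{aligned}\tag{17}
$$

This again has the form (2). The construction applies the non-uniqueness of linear stochastic realizations [17], which also underlies Ref. [6], to the driving noise of a nonlinear system.

**Theorem 2.** *Let the original system obey (R) and (L). Then the twin does too, in a stationary state where the process $X$ has exactly its original law. Its response to a kick on $x$ is*

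$$\widetilde R(t)=R(t)-\ell_x\int_0^te^{-as}\big\langle\Gamma\ell\cdot\nabla_XP_{t-s}Y\big\rangle\,ds.\tag{18}$$

The proof is in Appendix F. Two choices of $\ell$ show how large the ambiguity is.

1. For $\ell_z=0$, one has $\widetilde R(t)=R(t)-c\int_0^te^{-as}R(t-s)\,ds$, with any $c=2D\ell_x^2\in[0,2a]$. If $R$ is integrable, then $\widetilde{\mathcal D}=(1-c/a)\mathcal D$. The degree of causation can be cancelled or reversed.
2. If $Y$ is a component of $z$ driven by nonzero noise, the initial slope of the response changes by $-\ell_x(\Gamma\ell)_Y$. The direct link can be given any real value.

Thus, without a restriction on how $x$ enters the hidden dynamics, no method can recover the response.

### B. A sharp criterion for linear couplings

The variable $w$ receives the signal $b(x)$. A twin with $\ell_x\ne0$ therefore keeps the linear form (13) exactly when $b$ is affine. Within that class, this is the only obstruction.

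**Corollary 2.** *Let $\mathcal L$ be the class of systems obeying (R), (L) and Eq. (13), with $b$ analytic and $n$ arbitrary. Take a system in $\mathcal L$ for which $R\not\equiv0$, or for which $Y$ is a component of $z$ driven by nonzero noise. Its response is shared by all systems in $\mathcal L$ with the same law of $(x,Y)$ if and only if $b$ is not affine.*

The proof is in Appendix G. In the counterexamples of Refs. [1,6,7], the kicked variable has a linear self-force, so they do not conflict with Theorem 1.

## V. Conclusions

Causal responses can be obtained exactly from correlations without observing or reconstructing a Markovian state. Under condition (N), short excursions of the cause give access to the hidden force acting on it, and this is the only missing term in Eq. (4). The requirement of Ref. [1] that all relevant variables be recorded can then be dropped. For linear couplings, the obstruction remains precisely when the self-force is affine.

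The result has limits. It needs continuous-time dynamics, fine sampling, and a white noise on $x$ that is independent of the other noises. We have not treated measurement error or tested the estimators numerically, and weak nonlinearity will require long records. For general couplings we have shown only that (N) is sufficient, and a complete classification remains open.

## Appendix A: Regularity and the identity (4)

Under (L), $(X,F(X))\le K|X|^2+|F(0)||X|$. Itô's formula and Gronwall's inequality give non-explosion. They also bound every moment of $X_t$ by a polynomial in $X_0$, uniformly on bounded time intervals.

The noise is additive, so the flow is smooth, and by (L) its Jacobian between times $s$ and $t$ has norm at most $e^{K(t-s)}$. Each higher derivative of the flow solves the same linearized equation, with a source that is polynomial in the lower derivatives and in derivatives of $F$. By induction, all their moments are polynomially bounded. Differentiating $\mathbb E_X[v(X_t)]$ then gives the property of $P_t$ in (R).

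Under (R), Dynkin's formula gives $\partial_tP_tv=LP_tv=P_tLv$ and $\langle Lv\rangle=0$ for $v\in\mathcal P$. Averaging $Vv=L(xv)-xLv$ yields

$$2D\langle\partial_xv\rangle+\langle fv\rangle=-\langle xLv\rangle.$$

For $v=P_tY$ this is Eq. (4).

## Appendix B: Proof of the Lemma

The function $h_m$ is a polynomial in $x_0,x_\tau,x_{2\tau}$ and $\tau$. By the Markov property, $\mathbb E_X[h_mv(X_{2\tau})]$ is a finite linear combination of terms

$$\tau^{j_0}x^{j_1}P_\tau\big(x^{j_2}P_\tau(x^{j_3}v)\big).$$

For $v\in\mathcal P$ and any $d\ge1$, iterating Dynkin's formula gives

$$P_\tau v=\sum_{j<d}\frac{\tau^j}{j!}L^jv+\int_0^\tau\frac{(\tau-s)^{d-1}}{(d-1)!}P_sL^dv\,ds.$$

By (R), the remainder is at most $\tau^d$ times a polynomial. Such a bound survives multiplication by powers of $x$ and a further application of $P_\tau$. Expanding first the inner and then the outer $P_\tau$ therefore gives an expansion to every order, with remainders of the stated kind. Its coefficients are found by replacing $P_\tau$ with the formal series $e^{\tau L}$.

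It remains to compute these coefficients, which we do with formal power series in $\lambda$ and $\tau$. Since $e^{-\mu x}Le^{\mu x}=L+\mu V+D\mu^2$, the generating function of the operators $v\mapsto\mathbb E_X[h_mv(X_{2\tau})]$ is

$$e^{-D\tau\lambda^2/2}\,e^{-\lambda x/2}e^{\tau L}e^{\lambda x}e^{\tau L}e^{-\lambda x/2}=e^{\tau L+\theta V}e^{\tau L-\theta V},\qquad\theta=\frac{\tau\lambda}2.$$

Expand the right side in $\tau$ at fixed $\theta$. The zeroth-order term is $e^{\theta V}e^{-\theta V}=1$. By Duhamel's formula, each factor contributes $\tau\int_0^1e^{s\theta V}Le^{-s\theta V}ds$ at first order. Hence

$$e^{\tau L+\theta V}e^{\tau L-\theta V}=1+2\tau\sum_{m\ge0}\frac{\theta^m}{(m+1)!}\operatorname{ad}_V^mL+\sum_{j\ge2,\;m\ge0}\tau^j\theta^mE_{jm},$$

where each $E_{jm}$ is a polynomial in $L$ and $V$, and so preserves $\mathcal P$.

For $m\ge1$, the coefficient of $\lambda^m/m!$ is $\frac{2\tau}{m+1}(D\tau)^mH_m$, plus terms of order $\tau^{m+2}$ and higher. This proves the expansion. Taking $v=P_tY$, multiplying by $g$ and averaging gives Eq. (9). ∎

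## Appendix C: Proof of Theorem 1

**Step 1: the form of $H_m$.** We use a gauge transformation of the kind familiar from the Lie-algebraic theory of nonlinear filtering [18,19]. Write $\nabla=\nabla_z$ and

$$Q=\tfrac12\Sigma\Sigma^T,\qquad L_z=G\cdot\nabla+Q:\nabla\nabla,\qquad U=\sum_i\Psi_iI_i,\qquad\Phi=\frac1{2D}\Big(U+\int_0^xb\Big).$$

Then $V=2D\,e^{-\Phi}\partial_xe^{\Phi}$ and

$$L=\frac{V^2}{4D}+L_z-\frac{f^2}{4D}-\frac{\partial_xf}2.$$

Using $e^\Phi\nabla e^{-\Phi}=\nabla-\nabla U/2D$, we obtain $e^\Phi Le^{-\Phi}=D\partial_x^2+M(x)$, where

$$M=M_0-\frac{bu}{2D}-\sigma,\tag{C1}$$

$$M_0=L_z-\frac{(Q\nabla U)\cdot\nabla}{D}-\frac{(L_zU)}{2D}+\frac{\nabla U\cdot Q\nabla U}{4D^2}-\frac{u^2}{4D}-\frac{\partial_xu}2.\tag{C2}$$

The operator $M$ contains no derivative in $x$, so commuting it with $\partial_x$ differentiates its coefficients. Therefore

$$H_m=e^{-\Phi}M^{(m)}(x)\,e^{\Phi},\qquad m\ge1.\tag{C3}$$

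**Step 2: cancellation of the hidden dynamics.** At fixed $z$, every coefficient in Eq. (C2) belongs to the space (6), so it is annihilated by $\partial_x^k\circ\mathcal W$. The other two terms in Eq. (C1) are multiplications and commute with $e^\Phi$. This proves Eq. (11). Also $J_k=\sum_mc_{km}H_m1$ belongs to $\mathcal P$.

**Step 3: given $x$, the force is affine in $J$.** Real-analytic functions on $\mathbb R$ are linearly dependent if and only if their Wronskian vanishes identically [20]. The analytic functions annihilated by $\mathcal W$ are thus exactly those in $\mathcal N$.

By (N), the functions $\chi_i=\mathcal W(b\psi_i)$ are linearly independent. Their Wronskian matrix $(\chi_i^{(k)})$ is therefore invertible outside a discrete set of values of $x$.

This set has stationary probability zero. Indeed, $x$ has quadratic variation $2Dt$, so by the occupation-time formula [21] it spends no time in any Lebesgue-null set.

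We can now solve Eq. (11) for the $I_i$. Almost surely,

$$f=\kappa_0(x)+\kappa(x)\cdot J$$

for some functions $\kappa_0$ and $\kappa$. It follows that $C_{fJ}=\kappa^TC_{JJ}$ and $C_{fY}=\kappa^TC_{JY}$. A combination of the $J_k$ with zero conditional variance has zero conditional covariance with $Y_t$, so $C_{JY}$ lies in the range of $C_{JJ}$. Hence

$$C_{fY}=C_{fJ}C_{JJ}^+C_{JY}.$$

Substituting $\langle f_0Y_t\rangle=\langle\overline{f_0}\,\overline{Y_t}+C_{fY}\rangle$ in Eq. (4) gives Eq. (12).

**Step 4: all terms are observable.** Define the recorded statistic $\hat J_k^\tau=\sum_mc_{km}(x_0)S_m^\tau$. For smooth, compactly supported $g$, Eq. (9) gives

$$\langle g(x_0)J_k(X_0)Y_t\rangle=\lim_{\tau\to0}\langle g(x_0)\hat J_k^\tau Y_{t+2\tau}\rangle.\tag{C4}$$

The same holds with $Y$ replaced by $1$ or by $x$. Since $Lx=f$,

$$\langle gf\rangle=\frac d{ds}\langle g(x_0)x_s\rangle\Big|_{0^+},\qquad\langle gJ_kf\rangle=\frac d{ds}\lim_{\tau\to0}\langle g(x_0)\hat J_k^\tau x_{s+2\tau}\rangle\Big|_{0^+}.\tag{C5}$$

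Finally, let $\hat J_l^{\tau'}[2\tau]$ be the statistic computed on a window that starts at time $2\tau$. The Lemma with $v=1$ shows that its mean, conditioned on the path up to $2\tau$, is $J_l(X_{2\tau})+O(\tau')$, with a polynomial bound on the error. A second use of the Lemma, with $v=J_l$, gives

$$\langle gJ_kJ_l\rangle=\lim_{\tau\to0}\lim_{\tau'\to0}\big\langle g(x_0)\,\hat J_k^\tau\,\hat J_l^{\tau'}[2\tau]\big\rangle.\tag{C6}$$

As $g$ varies, these averages and $\langle g(x_0)Y_t\rangle$ determine every conditional moment in Eq. (12). ∎

## Appendix D: Computation of Eqs. (14)–(16)

Under Eq. (13), $M_0$ is quadratic in $x$. Equation (C3) then gives

$$H_m=-\frac{b^{(m)}I}{2D}-\sigma^{(m)}\quad(m\ge3),\qquad H_3=-\frac{b'''f+3b'b''+Db''''}{2D}.\tag{D1}$$

For $b=-\alpha x-\beta x^3$, this becomes

$$f=\frac D{3\beta}H_3+3\alpha x+9\beta x^3.$$

Insert this in Eq. (4), and use Eq. (9) with $S_3^\tau=2h_3/(D^3\tau^4)$. The result is Eq. (14).

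For $m\ge4$, only $-(b^2)^{(m)}/4D$ survives in $H_m$. Thus $H_6=-180\beta^2/D$ and $H_4=-(12\alpha\beta+90\beta^2x^2)/D$, which gives Eq. (15).

For Section III D, write $\varphi=\tanh x$ and $\Lambda=G_1\cdot\nabla$. Up to terms at most quadratic in $x$,

$$M=\varphi\Lambda-\frac{x\varphi\,(\Lambda I)}{2D}.$$

Also $e^{-\Phi}\Lambda e^\Phi=\Lambda+x(\Lambda I)/2D$. Therefore

$$H_m=\varphi^{(m)}\Lambda-\frac m{2D}\varphi^{(m-1)}(\Lambda I),\qquad m\ge3.$$

The derivatives of $\tanh$ are

$$\varphi'=1-\varphi^2,\qquad\varphi''=-2\varphi\varphi',\qquad\varphi'''=(6\varphi^2-2)\varphi',\qquad\varphi''''=(16\varphi-24\varphi^3)\varphi'.$$

Substitution shows that the terms in $\Lambda I$ cancel in the combination

$$\frac{3\varphi^2-1}2H_3+\frac{3\varphi}8H_4=\varphi'\Lambda.$$

On the other hand, $[\partial_x,L]=-\gamma\partial_x+\varphi'\Lambda$ and $\langle L\partial_xP_tY\rangle=0$. Hence

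$$\dot R=\langle\partial_xLP_tY\rangle=-\gamma R+\langle\varphi'\Lambda P_tY\rangle.$$

Equation (9) now gives Eq. (16).

## Appendix E: Proof of the Proposition

Let $Z^\tau=g(x_0)S_m^\tau Y_{t+2\tau}$. Equation (2) and (R) give $\langle\Delta_\tau^{2j}\rangle=O(\tau^j)$ for every $j$. By Hölder's inequality, $\langle(Z^\tau)^2\rangle=O(\tau^{-m-2})$.

The variable $Z^\tau$ depends on a time interval of length $t_1=t+2\tau$. By the Markov property and the mixing assumption, its covariance with its own shift by $s>t_1$ is at most $K'e^{-(s-t_1)/t_c}\langle(Z^\tau)^2\rangle$ in absolute value. Its time average therefore has variance $O(\tau^{-m-2}/T)$.

Combine the time averages for $\tau,2\tau,\dots,\nu\tau$ with weights $(-1)^{j-1}\binom\nu j$, $j=1,\dots,\nu$. These weights sum to one and cancel the powers $\tau,\dots,\tau^{\nu-1}$ in the Lemma. The mean-square error is then

$$O\big(\tau^{2\nu}+\tau^{-m-2}/T\big),$$

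and the choice $\tau=T^{-1/(2\nu+m+2)}$ gives the stated rate.

The derivative in Eq. (14) is estimated in the same way from $(x_0-x_\tau)Y_{t+\tau}/\tau$, whose second moment is only $O(\tau^{-1})$. ∎

## Appendix F: Proof of Theorem 2

Equation (17) implies

$$dy=-ay\,dt-\ell\cdot d\Omega+\sqrt{2a-\ell\cdot\Gamma\ell}\;dB'.$$

Thus $y$ is an Ornstein–Uhlenbeck process with stationary variance one. In the coordinates $(X,y)$ the drift differs from $(F,0)$ by a linear map, so (L) is preserved.

Draw $X_0$ from the original stationary state and $y_0$ from an independent standard Gaussian. Set

$$\omega_t=\Omega_t+\Gamma\ell\int_0^ty_s\,ds.$$

The pair $(y,\omega)$ is centered, Gaussian and independent of $X_0$. By Itô's formula,

$$\frac d{dt}\langle y_t\omega_t\rangle=-a\langle y_t\omega_t\rangle+\Gamma\ell\,\langle y_t^2\rangle-\Gamma\ell=-a\langle y_t\omega_t\rangle.$$

Hence $\langle y_t\omega_t\rangle=0$, and $\langle y_t\omega_s\rangle=e^{-a(t-s)}\langle y_s\omega_s\rangle=0$ for $s\le t$. It follows that $\langle\omega_t\omega_s^T\rangle=\Gamma\min(s,t)$. So $\omega$ has the same law as $\Omega$, and $y_t$ is independent of the path of $\omega$ up to time $t$.

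Since $dX=F\,dt+d\omega$, pathwise uniqueness shows that $X$ has its original law and that $X_t$ is independent of $y_t$. The initial product distribution is therefore stationary. It has all moments, so (R) holds by Appendix A.

A kick $x_0\to x_0+\varepsilon$ at fixed $(z_0,w_0)$ shifts $y_t$ by $-\varepsilon\ell_xe^{-at}$. The perturbed $X$ thus solves the original equations, with the kick and with the extra deterministic force $-\varepsilon\ell_xe^{-at}\Gamma\ell$. Variation of constants in the linearized equation, together with stationarity, gives Eq. (18). ∎

## Appendix G: Proof of Corollary 2

If $b$ is affine, the twins (17) belong to $\mathcal L$, and one of the two choices in Section IV A changes the response.

Suppose that $b$ is not affine. Apply (L) with $\xi$ along the $x$ axis, at fixed $z$. Since $\partial_xG=G_1(z)$, this bounds $b'$ from above, so $b$ is not quadratic either. Hence (N) holds. By Theorem 1, every system in $\mathcal L$ with a non-affine self-force and the same observed law has the same response.

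It remains to exclude a system with an affine self-force and the same observed law. In such a system $H_m=0$ for all $m\ge3$, by Eq. (D1). The argument leading to Eq. (C6) shows that $\langle H_m^2\rangle$ is determined by the observed law. So in the non-affine system too, $H_m=0$ almost surely for all $m\ge3$.

Now $H_m=\partial_x^{m-3}H_3$, and $H_3$ is analytic in $x$. Therefore $H_3(\cdot,z)\equiv0$ for almost every $z$. As $b'''\not\equiv0$, Eq. (D1) forces $I(z)$ to equal a constant $c$ almost surely. It also forces

$$\pi(x)=\frac{(b+c)^2}{4D}+\frac{b'}2$$

to be a polynomial of degree at most two.

The process $x$ is then a one-dimensional diffusion with drift $b+c$. Its stationary density is proportional to $\rho^2$, where $\rho=\exp\int_0^x(b+c)/2D$. Thus $\rho$ is a positive, square-integrable solution of $D\rho''=\pi\rho$.

No such solution exists if $\pi$ is constant. None exists if $\pi\to-\infty$ at one end, since all solutions then oscillate. So $\pi$ is quadratic with positive leading coefficient, and $\rho$ is the nodeless eigenfunction of a harmonic oscillator, which is Gaussian. This makes $b$ affine, a contradiction. ∎
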